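# Long-time energy conservation and a geometric potential for the constrained ring polymer trigonometric integrator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trigonometric integrator for ring polymers with holonomic constraints is analyzed at a fixed product of the time step $h$ and the largest spring frequency. For a fixed number $P$ of beads, the energy error is shown to be $O(h^2)$ over polynomially long times, with or without mollified forces. Under a Courant condition a bound uniform in $P$ holds, and an example shows that the drift exponent is optimal. For thermal initial data, whose energy is unbounded as $P\to\infty$, the integrator conserves the Hamiltonian with an additional potential proportional to the squared second fundamental form of the constraint manifold. This potential is computed explicitly and does not depend on $P$. Once it is subtracted, the Gibbs measure is preserved up to $P^{-1/2+\eta}$ in total variation. Rigid molecules need no correction.

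## 1 Introduction

Path integral and ring polymer molecular dynamics [2] replace a quantum system by a classical ring of $P$ beads joined by stiff springs. The fastest intramolecular vibrations are often removed by constraints, which are enforced by SHAKE or RATTLE [3]. Xiong [1] combined RATTLE with the exact flow of the springs. The main theorem of [1] states that, for bounded initial energy and non-resonant steps, the energy error on bounded time intervals is $O(h)$ with suitably mollified forces and $O(h^{1/2})$ otherwise. The dependence on $P$ is not tracked.

One difficulty in going further is the combination of constraints with high frequencies. Backward error analysis for constrained methods [4] requires $h$ times the largest frequency to be small. Modulated Fourier expansions avoid this requirement but have been developed mainly for unconstrained systems [5]. In that setting Cohen, Gauckler, Hairer and Lubich [6] obtain an error $O(h^{1-\delta})$ over long times, provided that short sums of the numbers $\pm h\omega_j$ avoid the nonzero multiples of $2\pi$. Their constants depend on the number of frequencies. For semilinear PDEs with small data, a Courant condition gives results uniform in the dimension [7, 8]. The constraint forces of a ring polymer fit neither theory, since they are quadratic in the velocities and are not mollified.

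A second difficulty is that the energy is not bounded in thermal equilibrium, where it grows like $P^2$. Korol et al. [9] constructed integrators that behave well as $P\to\infty$, with proofs for unconstrained harmonic potentials. With constraints, the limiting equation is a wave map with Brownian data. Constrained discretizations of wave maps appear in [10], and a special discretization for spheres with an invariant law appears in [11]. Neither concerns the present integrator.

This paper addresses both difficulties for the algorithm of [1]. Theorem 1 improves the error to $O(h^2)$, removes the need for mollification, reaches long times, and gives a version uniform in $P$. Theorem 2 treats thermal data and identifies a geometric potential generated by the time discretization. To my knowledge, neither result has appeared before.

The proof reads a modified energy off the numerical trajectory, an idea due to Skeel and Hardy [12], through a Noether-type identity like that of [5]. The passage to long times for random data follows Bourgain's invariant measure argument [13].

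Section 2 fixes the model and Section 3 states the results. Section 4 examines their sharpness, and Section 5 concludes. The theorems are proved in the appendix.

## 2 Background

In mass-weighted coordinates the constraints define a $d$-dimensional submanifold $M\subset\mathbb R^N$. Write $\Pi(x)$ for the orthogonal projection onto $T_xM$, $\Pi^\perp=1-\Pi$, and $\mathrm{II}$ for the second fundamental form. Set $|\mathrm{II}|^2=\sum_{a,b}|\mathrm{II}(t_a,t_b)|^2$, where $(t_a)$ is an orthonormal tangent basis.

A state $z$ consists of $P$-periodic sequences $x_k\in M$ and $p_k\in T_{x_k}M$. The Hamiltonian is

$$H_V(z)=\sum_{k=1}^P\Big[\tfrac12|p_k|^2+\tfrac{\alpha^2}{2}|x_k-x_{k-1}|^2+V(x_k)\Big],\qquad \alpha=\frac1{\beta_P\hbar},\quad \beta_P=\frac\beta P .$$

Thus $H_0$ is the free ring polymer energy. The Gibbs measure $\mu_V$ has density proportional to $\exp(-\beta_PH_V)$ with respect to Liouville measure. In a periodic box, states are taken modulo simultaneous lattice translations of all beads.

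## 3 Ring polymer time evolution

### 3.1 Normal mode representation

Put $\theta=2\alpha h$ and $v=hp$, and measure time in steps. The spring operator becomes

$$(\Omega^2x)_k=\tfrac{\theta^2}{4}(2x_k-x_{k-1}-x_{k+1}).$$

On the mode with wave number $\kappa\in2\pi\mathbb Z/P$, the operator $\Omega$ has eigenvalue $\omega=\theta|\sin(\kappa/2)|$. Write $S=\operatorname{sinc}\Omega$.

### 3.2 The trigonometric integrator

Let $\phi$ be smooth and even with $\phi(0)=1$. Put $\hat x=\phi(\Omega)x$ and $G(x)=\phi(\Omega)\nabla V(\hat x)$, where $\nabla V$ and $\Pi$ act bead by bead. The choices $\phi=1$ and $\phi=\operatorname{sinc}$ give Algorithms 1 and 2 of [1].

**Algorithm 1.** The map $\Phi:(x,v)\mapsto(x',v')$ consists of three steps.

1. Set $v^+=v-\frac{h^2}2\Pi(x)G(x)+\nu$, with $\nu_k$ normal to $M$ at $x_k$.
2. Set $x'=\cos\Omega\,x+Sv^+$ and $v^-=-\Omega\sin\Omega\,x+\cos\Omega\,v^+$. Here $\nu$ is the small solution of the constraints $x'_k\in M$.
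3. Set $v'=\Pi(x')\big(v^--\frac{h^2}2G(x')\big)$.

### 3.3 The geometric potential and two simple examples

Define

$$\ell(\tau,\omega)=\frac{2(\cos\tau-\cos\omega)}{\operatorname{sinc}\omega},\qquad J(\tau,\omega)=\frac{\ell(\tau,\omega)-(\omega^2-\tau^2)}{(\omega^2-\tau^2)^2}.$$

One checks that $J=\int_0^1y(s)\mathrm e^{-i\tau s}ds$, where $-y''-\omega^2y=\mathrm e^{i\tau s}$ and $y(0)=y(1)=0$. Hence $J$ is smooth and positive for $|\omega|<\pi$, and $J(0,0)=1/12$. Set

$$c_\theta=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\big(1-\cos(\chi+\chi')\big)^2J\big(\theta\sin\chi+\theta\sin\chi',\ \theta\sin(\chi+\chi')\big)\,d\chi\,d\chi',$$

$$V_\theta(x)=\tfrac14\theta^2\hbar^2c_\theta\,|\mathrm{II}(x)|^2 .\tag{1}$$

Then $c_\theta>0$, and $V_\theta\sim\theta^2\hbar^2|\mathrm{II}|^2/32$ as $\theta\to0$. We extend $V_\theta$ smoothly off $M$.

For rigid molecules, such as the water model of [1], Euclidean motions of the individual molecules are isometries of $\mathbb R^N$ that act transitively on $M$. So $V_\theta$ is constant.

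For flexible chains it need not be. A planar double pendulum with unit masses and rods, and angle $\vartheta$ between the rods, has $|\mathrm{II}|^2=(6+2\cos^3\vartheta)/(2-\cos^2\vartheta)^3$.

### 3.4 Near-conservation of the Hamiltonian

The following assumptions are used.

- $M$ is smooth, connected, embedded and closed in $\mathbb R^N$. It is invariant under a discrete translation group $\Gamma$, possibly trivial, and $M/\Gamma$ is compact. The potential $V$ is $\Gamma$-periodic and bounded, with bounded derivatives of all orders.
- The number $\theta>0$ and an integer $m\ge4$ are fixed.
- One of two conditions holds:
  - **(a)** $m\theta<2\pi$, and $P$ is arbitrary.
  - **(b)** $P$ is fixed, and no sum of at most $m$ numbers $\pm\theta\sin(j\pi/P)$ is a nonzero multiple of $2\pi$.

Condition (b) allows arbitrarily large $\theta$ and excludes only a discrete set of values. For fixed $\theta$, it follows from the order-$m$ non-resonance condition of [1].

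Constants may depend on $M,V,\phi,\theta,m$ and on the quantities fixed in each statement. They never depend on $h$ or $n$, and in case (a) they do not depend on $P$.

**Theorem 1.** *Fix $E>0$ and put $\varepsilon^2=Ph^2$. There are $c,C>0$ such that, if $\varepsilon\le c$ and $H_0(z_0)\le PE$, then $z_n=\Phi^nz_0$ is defined for $0\le n\le c\,\varepsilon^{1-m}$ and*

$$\frac1P\,|H_V(z_n)-H_V(z_0)|\le C\big(\varepsilon^2+n\,\varepsilon^{m-1}\big).\tag{2}$$

*In particular, for fixed $P$ the error is $O(h^2)$ for $nh\le h^{4-m}$.*

Thermal data violate the energy bound of Theorem 1. They are covered by the next result.

**Theorem 2.** *Assume (a). Fix $\beta$ and $\hbar$, so that $h=\theta\beta\hbar/(2P)$, and fix $\eta,D>0$. Let $z_0$ have law $\mu_{V'}$ for a fixed bounded $\Gamma$-periodic potential $V'$, and put*

$$\delta_n=P^{\eta}\big(P^{-1/2}+nP^{(3-m)/2}\big).$$

*For all large $P$, with probability at least $1-P^{-D}$, the state $z_n$ is defined and*

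$$\beta_P\,\big|H_{V+V_\theta}(z_n)-H_{V+V_\theta}(z_0)\big|\le\delta_n\tag{3}$$

*for every $n$ with $\delta_n\le1$.*

Estimate (3) concerns the total energy, although $\beta_PH_V$ itself is of order $P$.

**Corollary.** *In the setting of Theorem 2, run Algorithm 1 with the potential $V-V_\theta$ from $z_0\sim\mu_V$. Then (3) holds for $H_V$. If $\delta_n\le1$, the law of $z_n$, defined arbitrarily on the exceptional event, is within $C\delta_n$ of $\mu_V$ in total variation. For rigid molecules the same is true of the uncorrected algorithm.*

## 4 Evaluation of the estimates

### 4.1 Comparison

With $t=nh$, the bounds compare as follows.

| Result | Data | Energy error | Time |
|---|---|---|---|
| [1] | bounded energy | $O(h)$ or $O(h^{1/2})$ | bounded |
| Theorem 1, $P$ fixed | bounded energy | $O(h^2)$ | $t\le h^{4-m}$ |
| Theorem 1, $\beta$ fixed, any $P$ | bounded energy per bead | $O(h)$ per bead | $t\le h^{(5-m)/2}$ |
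| Corollary | thermal | $O(P^{-1/2+\eta})$ in $\beta_PH_V$ | $t\le P^{m/2-3}$ |

### 4.2 A test problem

**Proposition 1.** *Let $r\ge2$ be an integer, $\theta=\pi/r$, $V=0$, and let $P$ be even and fixed. Let $M\subset\mathbb R^2$ be a closed curve containing the arc $\{(u,u^r):|u|<1\}$. For small $h$ there are data with $H_0(z_0)\le CP$ such that*

$$P^{-1}|H_0(z_n)-H_0(z_0)|\ge c\,n\,h^{2r-2}$$

*for all multiples $n$ of $2r$ with $C\le n\le ch^{2-2r}$.*

For $r\ge3$, Theorem 1 applies with $m=2r-1$, so the drift term in (2) is attained. The case $r=2$ shows that the $O(h^2)$ bound fails at $\theta=\pi/2$, even on bounded time intervals.

*Proof.* Lemma 1 below needs only $\theta<\pi$. By its uniqueness statement, configurations $x_k=((-1)^ku,(-1)^{kr}u^r)$ remain of this form near the origin. The first coordinate lies in the mode of frequency $\theta$. The second lies in the mode of frequency $\omega'$, where $\omega'=0$ for even $r$ and $\omega'=\theta$ for odd $r$.

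Let $\mathcal L'$ be the difference operator in $n$ with symbol $\ell(\tau,\omega')$. The kick is normal to $M$, so by (6) its first component is $-ru^{r-1}\mathcal L'(u^r)$.

Write $u^0=\varrho\cos\chi$ and $u^1=\varrho\cos(\theta+\chi)$, with $\varrho$ of order $h$. Over $2r$ steps, $u^n=\varrho\cos(n\theta+\chi)+O(\varrho^{2r-1})$. A kick changes $I=\theta^2\varrho^2/2$ by its product with the mean of the velocities before and after it. To leading order this mean is $\theta\,\partial_\chi u$. Hence the change over $2r$ steps is

$$\Delta I=-\frac\theta2\,\partial_\chi\sum_{n=1}^{2r}u^r\mathcal L'(u^r)+O(\varrho^{4r-2}),\qquad u=\varrho\cos(n\theta+\chi).$$

The harmonics of $u^r$ are orthogonal over a period. Only the highest, $2^{1-r}\varrho^r(-1)^n\cos r\chi$, has a mean square that depends on $\chi$. Thus

$$\Delta I=\pi r\,4^{1-r}\ell(\pi,\omega')\,\varrho^{2r}\sin2r\chi+O(\varrho^{4r-2}),\qquad \ell(\pi,\omega')\ne0 .$$

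Start from $\varrho=h$ and $\chi=\pi/(4r)$. Both $\log\varrho$ and $\chi$ change by $O(h^{2r-2})$ per period, so $\Delta I$ keeps its sign and size for $n\le ch^{2-2r}$. Finally, $h^2H_0/P=I+O(h^{2r})$, because the second coordinate and $\nu$ are $O(h^r)$. ∎

## 5 Conclusion

The constrained trigonometric integrator conserves energy to second order over long times without mollification. In thermal equilibrium it conserves the Hamiltonian with potential $V+V_\theta$, and the shift $V_\theta$ does not decrease when beads are added at fixed $\theta$. Subtracting (1) restores conservation of the intended Hamiltonian and Gibbs measure.

The results have several limits. Singular pair potentials must be regularized. Multiple time stepping is not treated, nor are steps that approach a resonance as $h\to0$, which [1, 6] allow. Theorem 2 gives a vanishing error at times of order one only for $\theta<\pi/3$, and its time scale is not claimed to be optimal. No lower bound is proved for the sampling error of the uncorrected method.

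## Appendix

### A.1 Solvability and local bounds

Let $\Lambda=[-\theta,\theta]$ in case (a) and $\Lambda=\{\pm\theta\sin(j\pi/P)\}_j$ in case (b). Let $\Lambda_j$ be the $j$-fold sum $\Lambda+\dots+\Lambda$. In both cases $0\in\Lambda$ and $\Lambda_m\cap2\pi\mathbb Z=\{0\}$. Write $\langle j\rangle=1+|j|$.

A smooth even function of $\Omega$ has a smooth periodic symbol in $\kappa$. It therefore acts as a convolution on $\mathbb Z$ whose kernel is independent of $P$ and decays faster than any power. We call it a *filter*. The same holds for space-time symbols that are smooth, even in $\omega$, and periodic or compactly supported in the time frequency $\tau$. A symbol need only be given for $\omega$ near $\Lambda$, since it can be cut off. In particular $S^{-1}$ is a filter. The kernels of $\cos t\Omega$ and $\Omega^{-1}\sin t\Omega$ are $O(\langle t\rangle^{2j+1}\langle k\rangle^{-j})$ for every $j$.

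Extend the nearest point projection $\pi$ onto $M$, and $\Pi\circ\pi$, from a tubular neighborhood to $\mathbb R^N$ with bounded derivatives. The second extension is again called $\Pi$. For $\bar x\in M$ write $\bar\Pi=\Pi(\bar x)$ and

$$W(y)=\bar\Pi^\perp(\pi(\bar x+y)-\bar x)=\tfrac12\mathrm{II}(\bar\Pi y,\bar\Pi y)+O(|y|^3).$$

If $\bar x+y\in M$, then $\bar\Pi^\perp y=W(y)$. The converse holds for small $y$.

Put $\xi_k=x_k-x_{k-1}$ and

$$a_k=h+|\xi_k|+|v_k|,\qquad e_k=\sup_j\frac{a_{k+j}}{\langle j\rangle},\qquad A=\sum_{k=1}^Pa_k^2 .$$

We call $\max_ka_k$ the *amplitude* of $z$. Then $e_{k+j}\le\langle j\rangle e_k$, $\sum_ke_k^2\le CA$, and $|x_{k+j}-x_k|\le\langle j\rangle^2e_k$. Consequently

$$|\Pi^\perp(x_k)(x_{k+j}-x_k)|+|\Pi^\perp(x_k)v_{k+j}|\le C\langle j\rangle^4e_k^2.\tag{4}$$

**Lemma 1.** *Let $z$ have amplitude at most $\bar\varepsilon$, with $\bar\varepsilon$ sufficiently small.*

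*(i) The constraints have a unique solution $\nu$ in a fixed neighborhood of zero in the maximum norm, and $\nu_k=O(e_k^2)$. The variables $(\xi_k,v_k)$ of $\Phi z$ differ by $O(e_k^2)$ from those given by the free flow $\ddot x=-\Omega^2x$. The map $\Phi$ is symplectic, reversible and injective.*

*(ii) There is $\gamma>0$ such that, with $L=\lceil\bar\varepsilon^{-1/(2\gamma+2)}\rceil$, the orbit exists for $|n|\le3L$ and satisfies $e_k(z_n)\le C\langle n\rangle^\gamma e_k(z)$ and*

$$x^n_k=(\cos n\Omega\,x+\Omega^{-1}\sin n\Omega\,v)_k+O(\langle n\rangle^Ce_k^2).\tag{5}$$

*Proof.* Write $x'-x=y+S\nu$, where $y$ is the displacement for $\nu=0$. Then $y_k=O(e_k)$, and $\Pi^\perp y_k=O(e_k^2)$ by (4). With $W$ based at $x_k$ for bead $k$, the constraints read

$$\Pi^\perp S\Pi^\perp\nu=W(y+S\nu)-\Pi^\perp y .$$

In the norm $\max_k|\nu_k|/e_k^2$, filters are bounded and $[\Pi^\perp,S]=O(\bar\varepsilon)$. So $\Pi^\perp S^{-1}\Pi^\perp$ inverts $\Pi^\perp S\Pi^\perp$ on normal fields up to $O(\bar\varepsilon)$. The equation becomes a contraction on a ball of fixed radius. The same estimates in the maximum norm give uniqueness.

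By (4), the normal part of $v^-$ is also $O(e_k^2)$. This gives the comparison with the free flow. With uniqueness it also gives reversibility, and hence injectivity. Put $\mathcal U(x)=\sum_kV(\hat x_k)$. The restriction to $M^P\times M^P$ of

$$\tfrac12\langle x,S^{-1}\cos\Omega\,x\rangle+\tfrac12\langle x',S^{-1}\cos\Omega\,x'\rangle-\langle x,S^{-1}x'\rangle-\tfrac{h^2}2\big(\mathcal U(x)+\mathcal U(x')\big)$$

is a generating function for $\Phi$, so $\Phi$ is symplectic.

The free flow over $n$ steps multiplies $e_k$ by at most $C\langle n\rangle^\gamma$ for some $\gamma$. Since $e_{k+j}^2/\langle j\rangle\le e_k\max_le_l$, variation of constants gives

$$e_k(z_n)\le C\langle n\rangle^\gamma\Big(e_k(z)+\sum_{0\le i<n}e_k(z_i)\max_le_l(z_i)\Big).$$

The bound in (ii) follows by induction, because $\bar\varepsilon L^{2\gamma+1}$ is small. Variation of constants then gives (5). Negative $n$ are covered by reversibility. ∎

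Let $v^{n,\pm}$ be the velocities just after and just before the combined kick at time $n$. Their difference $F^n$ and their mean $\bar v^n$ satisfy

$$F^n=(\mathcal Lx)^n:=S^{-1}(x^{n+1}-2\cos\Omega\,x^n+x^{n-1}),\qquad \Pi(x^n)\big(F^n+h^2G(x^n)\big)=0,\tag{6}$$

and $\bar v^n=\frac12S^{-1}(x^{n+1}-x^{n-1})$. The symbol of $\mathcal L$ is

$$\ell=(\omega^2-\tau^2)\,\frac{\operatorname{sinc}\frac{\tau+\omega}2\ \operatorname{sinc}\frac{\tau-\omega}2}{\operatorname{sinc}\omega}.\tag{7}$$

### A.2 A discrete energy identity

Let $m'=\lfloor m/2\rfloor$. Choose $\delta>0$ such that $\Lambda_m$ has distance more than $4\delta$ from $2\pi\mathbb Z\setminus\{0\}$. Since $\Lambda_{m'}-\Lambda_{m'}\subset\Lambda_m$, there is a smooth odd periodic function

$$\psi(\tau)=2\sum_{j\ge1}\psi_j\sin j\tau,\qquad \psi(\tau)=\tau\ \text{ whenever }\operatorname{dist}(\tau,\Lambda_{m'})<\delta .$$

The operator $(\mathcal Df)(t)=\sum_j\psi_j(f(t+j)-f(t-j))$ has symbol $i\psi$ and serves as a time derivative. Define

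$$b(\tau,\omega)=\frac{\psi(\tau)-\sin\tau/\operatorname{sinc}\omega}{\ell(\tau,\omega)}=2\sum_{j\ge1}B_j(\omega)\sin j\tau .$$

For $\omega$ near $\Lambda$, the denominator vanishes only at $\tau\equiv\pm\omega$ modulo $2\pi$. Near $\tau=\pm\omega$ the numerator is $\tau(\operatorname{sinc}\omega-\operatorname{sinc}\tau)/\operatorname{sinc}\omega$, which is divisible by $\omega^2-\tau^2$. By (7), $b$ is smooth. Writing $B_j=B_j(\Omega)$, we obtain

$$(\mathcal Dx)^n=\bar v^n+\sum_{j\ge1}B_j(F^{n+j}-F^{n-j}).\tag{8}$$

On numerical orbits, we define $\mathcal Dx$ by (8) and $\mathcal DV(\hat x_k)$ by its series, both truncated at $j=L$. Let $K^n$ be the value of $h^2H_0$ at $(x^n,v^{n,+})$, and put

$$\mathcal E^n=K^n+\sum_{j=1}^L\sum_{i=0}^{j-1}\langle F^{n-i},B_jF^{n-i+j}\rangle+h^2\sum_{j=1}^L\psi_j\sum_{i=1-j}^{j}\mathcal U(x^{n+i}).$$

Step 2 conserves $H_0$, so $K^n-K^{n-1}=\langle\bar v^n,F^n\rangle$. The other sums telescope, and $B_j$ and $\phi(\Omega)$ are symmetric. This gives the exact identity $\mathcal E^n-\mathcal E^{n-1}=\sum_kR_k^n$, where

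$$R_k=\big\langle(\mathcal Dx)_k,\,F_k+h^2G_k\big\rangle+h^2\Big[\mathcal DV(\hat x_k)-\big\langle(\phi(\Omega)\mathcal Dx)_k,\nabla V(\hat x_k)\big\rangle\Big].\tag{9}$$

Choose a rapidly decaying sequence $\lambda_n$ whose symbol equals $1$ at zero and vanishes where $\operatorname{dist}(\tau,2\pi\mathbb Z)\ge\delta/2$. Truncate it to $|n|\le L$, and adjust $\lambda_0$ so that its sum remains $1$.

**Lemma 2.** *If $z_0$ has amplitude at most $\bar\varepsilon$ and $e_k=e_k(z_0)$, then*

$$|R^n_k|\le C\langle n\rangle^Ce_k^2\bar\varepsilon^3\quad(|n|\le L),\qquad \Big|\sum_{|n|\le L}\lambda_nR_k^n\Big|\le Ce_k^2\bar\varepsilon^{m-1}.$$

*Proof.* Take $k=0$, $\bar x=x_0^0$ and $y=x-\bar x$. Let $\mathcal O_j$ be the class of fields bounded by $Ce_0\bar\varepsilon^{j-1}(\langle k\rangle\langle t\rangle)^C$. Filters preserve these classes, and $\mathcal O_i\mathcal O_j\subset e_0\mathcal O_{i+j-1}\subset\mathcal O_{i+j}$. On $|n|\le3L$, Lemma 1 gives $y\in\mathcal O_1$. The constraints and (6) imply

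$$\bar\Pi^\perp y=W(y),\qquad \mathcal L\bar\Pi y=\mathcal N(y):=-\bar\Pi\big(\Pi(\bar x+y)-\bar\Pi\big)\mathcal Ly-h^2\bar\Pi\,\Pi(\bar x+y)G(\bar x+y).\tag{10}$$

Let $\mathcal B_j\subset\mathcal O_j$ consist of the fields that are $P$-periodic in $k$, are defined for all real $t$, and have Fourier transform in $t$ supported in $\Lambda_j$. These classes are preserved by $\partial_t$, $\mathcal D$ and $\mathcal L$. Also $\mathcal B_i\mathcal B_j\subset\mathcal B_{i+j}$ and $h\in\mathcal B_1$.

*Step 1: the linear equation.* Let $f\in\mathcal B_j$ with $j\le m-1$. For $\tau\in\Lambda_j$ and $\omega\in\Lambda$ we have $\tau\pm\omega\in\Lambda_m$. By (7), $(\omega^2-\tau^2)/\ell$ is smooth and nonzero near such points. Let $\tilde f\in\mathcal B_j$ be the result of applying this multiplier to $f$.

Duhamel's formula gives a solution of $\ddot Y+\Omega^2Y=\tilde f$ in $\mathcal O_j$. Its spectrum lies in $\Lambda_j\cup\Lambda=\Lambda_j$, so $Y\in\mathcal B_j$ and $\mathcal LY=f$. Since $S^{-1}$ is a filter, adding a free solution lets us prescribe $Y(0),Y(1)\in\mathcal O_j$.

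*Step 2: expansion.* Insert $Y=\sum_{j<m}s^jY_j$ in (10), replace $h$ by $sh$, and compare powers of $s$. The coefficients of $s^j$ in $W$ and $\mathcal N$ involve only $Y_1,\dots,Y_{j-1}$. Step 1 therefore determines $Y_j\in\mathcal B_j$ recursively. At $t=0,1$ we require $\bar\Pi Y_1=\bar\Pi y$ and $\bar\Pi Y_j=0$ for $j\ge2$. In particular $\mathcal LY_1=0$.

We claim that

$$y-(Y_1+\dots+Y_j)\in\mathcal O_{j+1}\qquad(|n|\le3L,\ j<m).\tag{11}$$

Both $W$ and $\mathcal N$ turn a difference in $\mathcal O_j$ between two fields of $\mathcal O_1$ into a difference in $\mathcal O_{j+1}$. Assume (11) for $j-1$. By Taylor's formula, the normal part of the error in (11) lies in $\mathcal O_{j+1}$, and so does $\mathcal L$ applied to its tangential part. The tangential part vanishes at $n=0,1$. The discrete Duhamel formula, whose kernel is $\Omega^{-1}\sin((n-i)\Omega)$, proves (11).

Insert (11) with $j=m-1$ in (9), and remove the truncations. Their tails are smaller than any power of $\bar\varepsilon$ relative to the terms kept. Each term contains at least two factors bounded by $e_0$, so

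$$R_0^n=\sum_{j\le m}R^{[j]}(n)+O(\langle n\rangle^Ce_0^2\bar\varepsilon^{m-1}).$$

Here $R^{[j]}\in e_0\mathcal O_{j-1}$ is the coefficient of $s^j$ in (9) evaluated at $X=\bar x+Y$.

*Step 3: cancellation.* Fix $(k,t)$ and let $s\to0$. By construction,

$$\bar\Pi^\perp(X-\pi X)=O(s^m),\qquad \bar\Pi\,\Pi(X)\big(\mathcal LY+s^2h^2G(X)\big)=O(s^m).$$

The vector $X-\pi X$ is normal at $\pi X$, and $\Pi(X)\to\bar\Pi$. The first projection may therefore be dropped in both relations. Thus $\dot X$ is tangent at $\pi X$, and $\mathcal LY+s^2h^2G$ is normal there, up to $O(s^m)$. Both vectors are $O(s)$, so their scalar product is $O(s^{m+1})$. The bracket in (9) vanishes by the chain rule when $\mathcal D$ is replaced by $\partial_t$.

Consequently $\mathcal D$ may be replaced by $\mathcal D-\partial_t$ in every $R^{[j]}$ with $j\le m$. Each $R^{[j]}$ is then a sum of products

$$\big((\mathcal D-\partial_t)f\big)\,f',\qquad f\in\mathcal B_i,\quad f'\in\mathcal B_{i'},\quad i+i'=j,\quad i'\ge2 .$$

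If $i\le m'$, the first factor vanishes. Since $m'\ge2$, we get $R^{[j]}=0$ for $j\le4$, which proves the first estimate.

If $i>m'$, then $i'\le m'$. The spectrum of the first factor has distance at least $\delta$ from $\Lambda_{m'}$, while that of $f'$ lies in $\Lambda_{m'}$. The product thus has spectrum in $\Lambda_m\setminus(-\delta,\delta)$. This set has distance at least $\delta$ from $2\pi\mathbb Z$, so the untruncated sequence $\lambda_n$ annihilates the product. The second estimate follows. ∎

### A.3 The leading correction

First consider the potential term of $\mathcal E^0$. Since $G$ is Lipschitz and commutes with shifts of the beads, $\|\Omega G(x)\|\le C\|\xi\|$ in the Euclidean norm. Therefore

$$|\langle G(x),(\cos i\Omega-1)x\rangle|\le\tfrac12i^2\|\Omega G(x)\|\,\|\Omega x\|\le Ci^2A .$$

In the same way $\mathcal U(x)=\sum_kV(x_k)+O(A)$. This summation by parts is why no mollifier is needed. By (5),

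$$\mathcal U(x^i)=\sum_kV(x_k)+\langle G(x),\Omega^{-1}\sin(i\Omega)v\rangle+O(\langle i\rangle^CA).$$

We have $\sum_j2j\psi_j=1$, and $\sum_j\psi_j\sin(j\omega)/\omega=1/2$ on $\Lambda$. Since $Ph^2\le A$, the potential term equals

$$h^2\sum_kV(x_k)+\tfrac{h^2}2\langle G,v\rangle+O\big((h^2+\bar\varepsilon^3)A\big).$$

On the other hand, $K^0=h^2H_0(z_0)-\frac{h^2}2\langle G,v\rangle+\frac12\|\nu\|^2+O(h^2A)$. The terms containing $G$ cancel.

Next, use the local notation of Lemma 2. Let $U(t)$ be the free solution with $U(0)=\bar\Pi y^0$ and $\dot U(0)=\bar\Pi v$. Put $\zeta_k=U_k-U_{k-1}$ and $w=\frac12\mathrm{II}(U,U)$. The product rules for $\partial_t^2$ and for the second difference give

$$f_k:=(\ddot w+\Omega^2w)_k=\mathrm{II}(\dot U_k,\dot U_k)-\tfrac{\theta^2}8\big[\mathrm{II}(\zeta_k,\zeta_k)+\mathrm{II}(\zeta_{k+1},\zeta_{k+1})\big].\tag{12}$$

Define $I_\pm f(t)=\int_0^1\frac{\sin((1-s)\Omega)}{\sin\Omega}f(t\pm s)\,ds$. Variation of constants yields

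$$S^{-1}\big(w(1)-\cos\Omega\,w(0)\big)=\dot w(0)+I_+f(0),\qquad \mathcal Lw=(I_++I_-)f.\tag{13}$$

By (4) and (5), $y-U\in\mathcal O_2$. Then (10) gives $\bar\Pi^\perp y-w\in\mathcal O_3$ and $F=\mathcal Lw+\mathcal O_3+O(h^2)$. Also $\dot w_0(0)=0$, because $U_0(0)=0$. Hence $\nu_0=\bar\Pi^\perp v_0^+=(I_+f)_0(0)+\mathcal O_3$. Define

$$q(\bar x;\xi,v)=\tfrac12|(I_+f)_0(0)|^2+\sum_{j\ge1}\sum_{i=0}^{j-1}\big\langle(\mathcal Lw)_0(-i),(B_j\mathcal Lw)_0(j-i)\big\rangle ,$$

and $Q(z)=\sum_kq(x_k;\xi_{k+\cdot},v_{k+\cdot})$. By (12) and (13), $q$ is a homogeneous quartic polynomial in $(\xi_j,v_j)_{j\in\mathbb Z}$. Its coefficients are smooth in $\bar x$ and, with their derivatives, decay rapidly in the largest $|j|$ involved. We have shown that

$$\mathcal E^0=h^2H_V(z_0)+Q(z_0)+O\big((h^2+\bar\varepsilon^3)A\big),\qquad |Q(z_0)|\le C\bar\varepsilon^2A.\tag{14}$$

**Proposition 2.** *Let $z_0,\dots,z_n$ be an orbit with amplitudes at most $\bar\varepsilon$, where $\bar\varepsilon$ is sufficiently small, and with $A(z_i)\le\bar A$. Then*

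$$\big|(h^2H_V+Q)(z_n)-(h^2H_V+Q)(z_0)\big|\le C\big(h^2+\bar\varepsilon^3+n\bar\varepsilon^{m-1}\big)\bar A .$$

*Proof.* Put $\tilde{\mathcal E}^i=\sum_j\lambda_j\mathcal E^{i+j}$, extending the orbit by Lemma 1. Apply Lemma 2 at $z_i$ and sum over the beads. This gives $\tilde{\mathcal E}^i-\tilde{\mathcal E}^{i-1}=O(\bar\varepsilon^{m-1}\bar A)$ and $\tilde{\mathcal E}^i-\mathcal E^i=O(\bar\varepsilon^3\bar A)$. Sum the first relation over $i$, and use the second together with (14) at both ends. ∎

**Proof of Theorem 1.** Suppose that $H_0(z_i)\le P(E+2\sup|V|+1)$ for $i<n$. Then $A(z_i)\le C\varepsilon^2$ for $i<n$. By Lemma 1 the same holds at $i=n$ with a larger constant. Apply Proposition 2 with $\bar\varepsilon=C\varepsilon$ and $\bar A=C\varepsilon^2$, use the bound on $Q$ in (14), and divide by $Ph^2$. This gives (2). For small $c$ the right side of (2) is at most $1$, which closes the induction. ∎

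### A.4 The thermal mean of the correction

From now on assume (a). Put $T=h^2/\beta_P$ and $\sigma^2=4T/\theta^2=\beta\hbar^2/P$. Both are of order $1/P$. For a polynomial $\mathsf p(\bar x;\xi,v)$, let $\bar{\mathsf p}(\bar x)$ be its mean when all $\xi_j\sim N(0,\sigma^2\bar\Pi)$ and $v_j\sim N(0,T\bar\Pi)$ are independent.

**Lemma 3.** $\bar q(\bar x)=T^2c_\theta|\mathrm{II}(\bar x)|^2=T\beta_PV_\theta(\bar x)$.

*Proof.* Let $Z$ be complex white noise on the circle with values in the complexified tangent space. Normalize it so that $Z(-d\chi)=\overline{Z(d\chi)}$ and each component has variance $d\chi/2\pi$. The formulas

$$\dot U_k(t)=\sqrt T\int \mathrm e^{i(2\chi k+\theta t\sin\chi)}Z(d\chi),\qquad \tfrac\theta2\zeta_k(t)=\sqrt T\int \mathrm e^{-i\chi}\mathrm e^{i(2\chi k+\theta t\sin\chi)}Z(d\chi)$$

solve the free equations and have the required law at every time. In (12), a pair $(\chi,\chi')$ carries the factor $1-\cos(\chi+\chi')$. By Wick's formula, $f$ is a stationary field of mean zero with spectral measure

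$$d\Sigma=2T^2|\mathrm{II}|^2\big(1-\cos(\chi+\chi')\big)^2\frac{d\chi\,d\chi'}{4\pi^2},$$

located at $\tau=\theta(\sin\chi+\sin\chi')$ and $\omega=\theta|\sin(\chi+\chi')|$.

Put $u=\tau-\sin\tau/\operatorname{sinc}\omega$. Testing (13) on plane waves shows that $I_+$ has symbol $(\ell/2-iu)/(\omega^2-\tau^2)$. On the support of $\Sigma$ we have $|\tau|\le2\theta$, so $\psi(\tau)=\tau$ and $b=u/\ell$. Since $\sum_jjB_j\cos j\tau=\frac12\partial_\tau b$,

$$\bar q=\frac12\int\frac{\ell^2/4+u^2+\ell\,\partial_\tau u-u\,\partial_\tau\ell}{(\omega^2-\tau^2)^2}\,d\Sigma .$$

Expanding the numerator gives $\tau^2+\ell-\sin^2\omega/\operatorname{sinc}^2\omega=\ell-(\omega^2-\tau^2)$. The integrand is therefore $J$. Finally, $T/\beta_P=\theta^2\hbar^2/4$. ∎

### A.5 Concentration

Call an event *overwhelming* if its complement has probability $O(P^{-D})$ for every $D$. This notion is the same for $\mu_0$ and $\mu_{V'}$, since their densities are comparable.

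**Lemma 4.** *For each $\eta>0$, with overwhelming probability both $z$ and $\Phi z$ have amplitude at most $P^{-1/2+\eta}$ and satisfy*

$$\Big|Q/T-\beta_P\sum_kV_\theta(x_k)\Big|\le P^{-1/2+\eta}.\tag{15}$$

*Proof. Reduction to a Markov chain.* Let $\mathcal K(x,y)=(2\pi\sigma^2)^{-d/2}\exp(-|x-y|^2/2\sigma^2)$, viewed as a kernel on $M$. Laplace's method in graph coordinates gives $\mathcal K1=1+O(\sigma^2)$ uniformly.

Consider the chain $x_1,x_2,\dots$ with transition density $\mathcal K(x,y)/\mathcal K1(x)$, started uniformly in a fundamental domain. Given the positions, take independent $v_k\sim N(0,T\Pi(x_k))$. By Laplace's method again, each conditional moment of $\xi_k/\sigma$ agrees with that of $N(0,\Pi(x_{k-1}))$ up to $O(\sigma)$.

Since $P\sigma^2$ is constant, the density of $\mu_0$ with respect to the chain is at most $C\sigma^{-d}/\mathcal Z$, where $\mathcal Z=\int_{M/\Gamma}\mathcal K^P(x,x)\,dx$.

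We show that $\mathcal Z\ge c$. The increments have conditional mean and second moment $O(\sigma^2)$. After $n\le P$ steps, the chain is therefore within a fixed distance of its starting point with probability at least $1/2$. By Cauchy–Schwarz,

$$\mathcal K^{2n}(x,x)=\int\mathcal K^n(x,y)^2\,dy\ge c .$$

The operator $\mathcal K$ is positive semidefinite with norm at most $2$, so $\mathcal K^{2n-1}(x,x)\ge\frac12\mathcal K^{2n}(x,x)$ for $n\ge2$. This covers odd $P$.

Thus events that are overwhelming for the chain are overwhelming for $\mu_0$. The amplitude bound follows from the moment bounds. The closing increment $x_1-x_P$ is covered by cyclic symmetry of $\mu_0$, and $\Phi z$ by Lemma 1.

*A law of large numbers.* Let $\mathsf p$ be a homogeneous quartic polynomial with the regularity and decay of $q$. Fix a small $\eta'>0$ and put $l=\lceil P^{\eta'}\rceil$. We work on the event that the amplitude is at most $P^{-1/2+\eta'}$.

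In the $k$th term of $\sum_k\mathsf p(x_k;\xi_{k+\cdot},v_{k+\cdot})$, keep only indices $|j|\le l$, and replace the base point $x_k$ by $x_{k-l-1}$. Discard the $O(l)$ terms that cross the cut between beads $P$ and $1$. The total change is $O(T^2P^{1/2+C\eta'})$. Call the remaining terms $\mathsf p_k$.

Let $\mathcal F_j$ be generated by the chain up to bead $j$. Within the window, $x_{k+j}-x_{k-l-1}$ is $O(l\sigma)$ in every moment. Conditioning successively on the at most four indices in each monomial gives

$$\mathbb E[\mathsf p_k\mid\mathcal F_{k-l-1}]=\bar{\mathsf p}(x_{k-l-1})+O(T^2l\sigma).$$

The variables $T^{-2}(\mathsf p_k-\mathbb E[\mathsf p_k\mid\mathcal F_{k-l-1}])$ have bounded moments of every order. Along each residue class modulo $2l+1$ they are martingale differences. By Burkholder's inequality their sum is $O(l\sqrt P)$ in every moment norm. Markov's inequality then gives, with overwhelming probability,

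$$\sum_k\mathsf p(x_k;\xi_{k+\cdot},v_{k+\cdot})=\sum_k\bar{\mathsf p}(x_k)+O(T^2P^{1/2+C\eta'}).$$

Taking $\mathsf p=q$ and $\eta'$ small proves (15) for $z$, by Lemma 3.

For $\Phi z$, let $\mathsf p$ be $q$ composed with one step of the free flow of $(\xi,v)$. This flow preserves the Gaussian law, so $\bar{\mathsf p}=\bar q$. By Lemma 1, $Q(\Phi z)$ differs from $\sum_k\mathsf p(x_k;\cdot)$ by $O(\sum_ke_k^5)=O(T^2P^{1/2+5\eta'})$. Replacing $\bar q(x_k)$ by $\bar q(x'_k)$ costs no more than this. Hence (15) holds for $\Phi z$. ∎

### A.6 Proof of Theorem 2 and the Corollary

Choose $\eta'<\eta/(m+1)$, and let $\mathcal G$ be the overwhelming event of Lemma 4 with exponent $\eta'$. Put

$$\mathcal G_n=\{z_0:\ z_0,\dots,z_{n-1}\in\mathcal G\}.$$

On $\mathcal G_n$, all of $z_0,\dots,z_n$ satisfy (15) and have amplitude at most $\bar\varepsilon=P^{-1/2+\eta'}$. Apply Proposition 2 with $\bar A=P^{2\eta'}$ and divide by $T$. For large $P$,

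$$\beta_P|H_{V+V_\theta}(z_n)-H_{V+V_\theta}(z_0)|\le CP^{(m+1)\eta'}\big(P^{-1/2}+nP^{(3-m)/2}\big)\le\delta_n .$$

If $\delta_n\le1$, it follows that $\beta_P|H_0(z_n)-H_0(z_0)|\le C$ on $\mathcal G_n$. The map $\Phi^n$ is injective there and preserves Liouville measure. It sends $\mathcal G_n\setminus\mathcal G_{n+1}$ into the complement of $\mathcal G$, so

$$\mu_0(\mathcal G_n\setminus\mathcal G_{n+1})\le C\mu_0(\mathcal G^c).$$

There are at most $P^m$ relevant values of $n$. Summing over them proves Theorem 2.

For the Corollary, apply Theorem 2 to the potential $V-V_\theta$ with $V'=V$. The restriction of $\mu_V$ to $\mathcal G_n$ has mass at least $1-P^{-1}$. The map $\Phi^n$ carries it to a measure whose density with respect to $\mu_V$ lies between $\mathrm e^{-\delta_n}$ and $\mathrm e^{\delta_n}$ on $\Phi^n\mathcal G_n$. This gives the total variation bound. For rigid molecules, $V_\theta$ is constant and affects neither the algorithm nor the measure. ∎
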